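\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\htop}{h_{top}}

\title[Real and complex entropy]{The real and complex entropies of rational surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a common integer factor, all pairs of numbers that occur as the real and the complex entropy of a real automorphism of a compact K\"ahler surface. Given any Salem number $\lambda$ and any $\rho\in[0,1]$, we construct a real rational surface automorphism whose entropy is a positive integer multiple of $\log\lambda$ and whose real restriction has exactly $\rho$ times that entropy. Thus neither maximal nor vanishing real entropy restricts the commensurability class of the complex entropy. All the maps come from one explicit three-term recurrence.
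\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler surface with a real structure and non-empty real locus $X(\R)$. A real automorphism $f:X\to X$ has two topological entropies, its own and that of its restriction $f_\R$ to $X(\R)$. They obey two general constraints. The first is the trivial bound
$$
0\le\htop(f_\R)\le\htop(f).
$$
The second is arithmetic: if $\htop(f)>0$, then it is the logarithm of a Salem number. Here a \emph{Salem number} is a real algebraic integer $\lambda>1$ that is conjugate to $\lambda^{-1}$ and whose other conjugates, if any, lie on the unit circle. We show in this article that, up to integer multiples, there is no third constraint.

One says that $f_\R$ has \emph{maximal entropy} if $\htop(f_\R)=\htop(f)>0$. Bedford and Kim \cite{beki} found the first examples. Diller and Kim \cite{diki} found more by computing the action of $f_\R$ on homology, and they also exhibited maps whose real entropy is not maximal. Kim and Klassen \cite{kikl} and Kim and Park \cite{kipa} obtained sharper lower bounds from the fundamental group. These results concern quadratic maps with an invariant cuspidal cubic. On irrational surfaces, Moncet \cite{mon} showed that the ratio $\htop(f_\R)/\htop(f)$ equals $1/2$ for abelian surfaces and can be arbitrarily small for K3 surfaces, and Cohen \cite{coh} gave a K3 example where it exceeds $1/2$.

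Maximal entropy is a strong condition, since it forces the measure of maximal entropy of $f$ to live on $X(\R)$. Our first result says that it is nonetheless compatible with every Salem number.

\begin{thma}
For every Salem number $\lambda$ there are an integer $k\ge1$, a blowup $X$ of $\cp^2$ at real (possibly infinitely near) points, and a real automorphism $f:X\to X$ such that
$$
\htop(f_\R)=\htop(f)=k\log\lambda .
$$
\end{thma}

We obtain $f$ by composing $N$ steps of a recurrence
\begin{equation}\label{eqn:rec}
\frac{\delta^{n}}{x_n-x_{n+1}}+\frac{\delta^{n-1}}{x_n-x_{n-1}}=\sum_{b\in B}\frac{a_n(b)}{x_n-b}.
\end{equation}
Combinatorial data determine the number $\delta$, the weights $a_n(b)$ and the complex entropy. The points of the finite set $B$, however, remain free. This is the advantage over a cuspidal cubic, where the combinatorics determine the points to be blown up. We use the freedom to arrange that the images of one real line meet a fixed interval of lines in real points only. Length then grows as fast as degree, and no computation in homology or homotopy is needed.

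At the other extreme, Moncet \cite{mon} asked whether the real entropy can vanish when the complex entropy does not, and he gave an example among birational maps. Diller and Kim \cite[Problem 3]{diki} asked the same for rational surface automorphisms. (For related work on K3 surfaces, see the Herman rings of Cao \cite{cao}.) Taking the points of $B$ in conjugate pairs, we find that this too is compatible with every Salem number, as is everything in between.

\begin{thmb}
For every Salem number $\lambda$ and every $\rho\in[0,1)$ there are an integer $k\ge1$ and a connected family of real rational surface automorphisms $f_z:X_z\to X_z$ such that
\begin{itemize}
\item $X_z(\R)$ is a torus and $\htop(f_z)=k\log\lambda$ for all $z$;
\item $\htop(f_{z,\R})$ takes every value between $0$ and $\rho k\log\lambda$;
\item $\htop(f_{z,\R})=0$ for a non-empty open set of parameters $z$.
\end{itemize}
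\end{thmb}

The dynamical part of the proof is short. The main difficulty is a parity condition, which arises because conjugate points of $B$ must carry the same combinatorial data.

Passing to an iterate multiplies both entropies by the same integer. So Theorems A and B, together with the two constraints above, give the following classification.

\begin{thmc}
For real numbers $u$ and $v$ with $v>0$, the following are equivalent.
\begin{enumerate}
\item Some positive integer multiple of $(u,v)$ equals $(\htop(f_\R),\htop(f))$ for a real automorphism $f$ of a compact K\"ahler surface.
\item The same holds on a rational surface with non-empty connected real locus.
\item $0\le u\le v$, and $v$ is a rational multiple of the logarithm of a Salem number.
\end{enumerate}
\end{thmc}

The multiple cannot be omitted. The complex entropies on rational surfaces are the logarithms of spectral radii of Weyl group elements \cite{ueh}, and some Salem numbers do not occur \cite{blca}. Realization up to powers was studied by Brandhorst \cite{bra} for tori, K3 and Enriques surfaces, and by Pankau \cite{pan} for pseudo-Anosov maps. These works do not concern real entropy, and we do not use them.

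Several ingredients have precedents. Surfaces similar to ours appear in Sakai's theory of discrete Painlev\'e equations \cite{sak}, and our degree count is in the spirit of Halburd \cite{hal}. Bedford and Diller \cite{bedi} showed that intersections are real by finding enough real ones to exhaust a complex count. Equation \eqref{eqn:rec} has the shape of the Bethe equations of a Gaudin model, and the reality theorem of Mukhin, Tarasov and Varchenko \cite{mtv} suggested that its solutions might be real. The tools of Section \ref{sec:salem} are classical \cite{sal,mcsm}.

Section \ref{sec:entropy} collects the facts that we quote. Section \ref{sec:auto} constructs the automorphisms and computes their complex entropy, and Section \ref{sec:salem} explains how to reach a given Salem number. Theorem A is proved in Section \ref{sec:max} and Theorem B in Section \ref{sec:nonmax}. Section \ref{sec:end} lists some remaining problems.

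\section{Entropy, length and degree}\label{sec:entropy}

We need four standard results. The first two compare entropy with the growth of curves.

\begin{thm}[Yomdin \cite{yom}]\label{thm:yomdin}
If $F$ is a $C^\infty$ diffeomorphism of a compact Riemannian manifold and $\Gamma$ is a smooth closed curve, then
$$
\htop(F)\ge\limsup_{j\to\infty}\frac1j\log\operatorname{length}F^j(\Gamma).
$$
\end{thm}

\begin{thm}[Gromov \cite{gro}, Yomdin \cite{yom}]\label{thm:gromov}
The entropy of an automorphism $f$ of a compact K\"ahler surface $X$ is the logarithm of the spectral radius of $f^*$ on $H^2(X;\R)$.
\end{thm}

This spectral radius is $1$ or a Salem number \cite{mcm}. If $X$ is projective, it equals $\lim_j(H\cdot f^{j*}H)^{1/j}$ for any big and nef class $H$. The other two results concern perturbations.

\begin{thm}[Katok \cite{kat}, Newhouse \cite{new}]\label{thm:cont}
Topological entropy is continuous on the space of $C^\infty$ diffeomorphisms of a compact surface.
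\end{thm}

\begin{thm}[{\cite[Theorem 4.1]{hps}}]\label{thm:hps}
Suppose a surface diffeomorphism $F$ acts by a rotation on a smooth invariant circle and uniformly contracts its normal bundle. Then the circle has a neighborhood $U$ such that, for every $F'$ sufficiently $C^1$ close to $F$, the points whose full $F'$-orbit stays in $U$ form a circle.
\end{thm}

\section{Automorphisms from a three-term recurrence}\label{sec:auto}

Fix an integer $N\ge2$, and write $[n]$ for the polynomial $1+t+\dots+t^{n-1}$. If $\pi$ is a partition of $\Z/N$ and $n\in\Z$, then $\pi(n)$ denotes the block containing $n$. We say that $\pi$ \emph{switches} at time $n$ if $\pi(n)\ne\pi(n-1)$. Let $G_\pi$ be the $N\times N$ matrix whose $(n,n')$ entry is $1$ if $\pi(n)\neq\pi(n')$ and $0$ otherwise.

A \emph{profile} is a function $g:\Z/N\to\R$ with $g(0)=0$ and $g(-i)=g(i)$. We identify it with the matrix $(g(n-n'))$ and put
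$$
p_g(t)=\sum_{i=1}^{N-1}g(i)t^{i-1},\qquad \chi_g(t)=(1+t)[N]-t\,p_g(t).
$$
The map $g\mapsto\chi_g$ is a bijection from integer profiles to monic palindromic integer polynomials of degree $N$. The series $\mathcal G(t)=\sum_{i\ge1}g(i)t^i=tp_g(t)/(1-t^N)$ satisfies
\begin{equation}\label{eqn:series}
1+t-(1-t)\mathcal G(t)=\chi_g(t)/[N].
\end{equation}

By \emph{switching data} we mean a finite set $B\subset\C$ and a partition $\pi_b$ of $\Z/N$ for each $b\in B$, such that
\begin{itemize}
\item the matrix $g=\sum_{b\in B}G_{\pi_b}$ is a profile;
\item $\chi_g$ has a simple root $\delta>2$ and no other root of modulus greater than $1$.
\end{itemize}
Neither condition involves the location of the points of $B$. Fix switching data. For a block $e$ of $\pi_b$, define
$$
w_e(n)=\sum_{j<n,\ j\bmod N\in e}\delta^j,\qquad\text{and}\qquad a_n(b)=w_{\pi_b(n-1)}(n)-w_{\pi_b(n)}(n).
$$

\begin{lem}\label{lem:weights}
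For each $n$ and $b$ the following hold.
\begin{enumerate}
\item The numbers $w_e(n)$, $e\in\pi_b$, are distinct. The more recently a block was visited before time $n$, the larger is $w_e(n)$.
\item If $\pi_b$ switches at time $n$, then $|a_n(b)-\delta^{n-1}|\le\delta^{n-1}/(\delta-1)$, and so $a_n(b)>0$. Otherwise $a_n(b)=0$.
\item $\sum_{b\in B} a_n(b)=\delta^n+\delta^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims follow from $\sum_{i<j}\delta^i=\delta^j/(\delta-1)<\delta^j$. The coefficient of $\delta^{n-i}$ in $\sum_ba_n(b)$ is $g(i)-g(i-1)$. Hence the sum is $\delta^n(1-t)\mathcal G(t)$ at $t=1/\delta$. Since $\chi_g(1/\delta)=0$, the third claim follows from \eqref{eqn:series}.
\end{proof}

With these weights, \eqref{eqn:rec} defines birational maps $\phi_n:(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ of $\cp^1\times\cp^1$. Let $P_n(x_n)$ be the right side of \eqref{eqn:rec}, and set
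$$
y_n=\frac{\delta^n}{x_n-x_{n+1}},\qquad v_n=\frac{1+x_nx_{n+1}}{x_n-x_{n+1}}.
$$
The recurrence can be written in either of the forms
\begin{align}
y_n&=y_{n-1}+P_n(x_n),\label{eqn:y}\\
v_n&=\delta^{-1}v_{n-1}+R_n(x_n),\qquad R_n(x)=\delta^{-n}\sum_{b}a_n(b)\frac{1+bx}{x-b}.\label{eqn:v}
\end{align}
To get the second, multiply \eqref{eqn:rec} by $1+x_n^2$, subtract $(\delta^n+\delta^{n-1})x_n$ and use Lemma \ref{lem:weights}(3).

We define a blowup $X_n$ of $\cp^1\times\cp^1$, with coordinates $(x_n,x_{n+1})$, in two stages. First blow up $(b,b)$ for every $b\in B$. The function $(x_n-b)y_n$ is a coordinate on the exceptional curve, and it equals $\infty$ in the direction of the diagonal. Then, for each block $e\ne\pi_b(n)$ of $\pi_b$, blow up the point of this curve where
\begin{equation}\label{eqn:mark}
(x_n-b)y_n=w_e(n)-w_{\pi_b(n)}(n).
\end{equation}
Since $(x_{n+1}-b)y_n=(x_n-b)y_n-\delta^n$, the same point is given by
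\begin{equation}\label{eqn:mark2}
(x_{n+1}-b)y_n=w_e(n+1)-w_{\pi_b(n)}(n+1).
\end{equation}
Let $D$ and $E_b$ be the strict transforms in $X_n$ of the diagonal and of the first exceptional curve over $(b,b)$.

\begin{prop}\label{prop:iso}
The map $\phi_n$ lifts to an isomorphism $X_{n-1}\to X_n$ that sends $D$ to $D$ and $E_b$ to $E_b$.
\end{prop}

\begin{proof}
The function $x_n$ fibers both surfaces over $\cp^1$, and $\phi_n$ respects the fibrations. So we may work locally in the base. Over $\C\setminus B$, the functions $y_{n-1}$ and $y_n$ are fiber coordinates, and \eqref{eqn:y} is a holomorphic family of translations. Near $x_n=\infty$ the same is true of $v_{n-1}$, $v_n$ and \eqref{eqn:v}. In both cases $D$ is the section at infinity.

Let $U$ be a small disk about $b\in B$. The blowup of $U\times\cp^1_y$ at $(b,\infty)$ is the closure of $\{w=(x_n-b)y\}$ in $U\times\cp^1_y\times\cp^1_w$. This is also the blowup of $U\times\cp^1_w$ at $(b,0)$, and the exceptional curve of the first description is the strict transform of the fiber in the second. By \eqref{eqn:mark}, the part of $X_n$ over $U$ is therefore the blowup of $U\times\cp^1_w$, with $w=(x_n-b)y_n$, at the distinct points
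$$
\bigl(b,\ w_e(n)-w_{\pi_b(n)}(n)\bigr),\qquad e\in\pi_b .
$$
By \eqref{eqn:mark2}, the part of $X_{n-1}$ over $U$ is the blowup of $U\times\cp^1_{w'}$, with $w'=(x_n-b)y_{n-1}$, at the points
$$
\bigl(b,\ w_e(n)-w_{\pi_b(n-1)}(n)\bigr),\qquad e\in\pi_b .
$$
Now \eqref{eqn:y} reads $w=w'+(x_n-b)P_n(x_n)$. This is an automorphism of $U\times\cp^1$ that translates the fiber over $b$ by $a_n(b)$. It carries the second list of points to the first, preserving the labels $e$.
\end{proof}

Because $w_e(n+N)=\delta^Nw_e(n)$, we have $X_{n+N}=X_n$ and $\phi_{n+N}=\phi_n$. Hence
$$
f=\phi_N\circ\dots\circ\phi_1
$$
is an automorphism of $X=X_0$. It is real if $B$ is invariant under conjugation and $\pi_{\bar b}=\pi_b$ for all $b$.

Fix $c\in\R\setminus B$. Let $\Gamma_0\subset X_0$ be the line $\{x_0=c\}$, parametrized by $s=x_1$, and let $\Gamma_n=\phi_n(\Gamma_{n-1})$. Each $x_n$ becomes a rational function $x_n(s)$, whose degree we denote by $d_n$. Thus $d_0=0$ and $d_1=1$.

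\begin{prop}\label{prop:degree}
For $n\ge0$, the equation $x_n(s)=x_{n+1}(s)$ has $d_n+d_{n+1}$ solutions, counted with multiplicity. One is simple and has $x_n=c$. At each of the others, $x_n$ equals some $b\in B$ and \eqref{eqn:mark} holds for a block $e\ne\pi_b(n)$. Moreover $d_n\sim C\delta^n$ with $C>0$, and
$$
\htop(f)=N\log\delta .
$$
\end{prop}

\begin{proof}
Identify $X_{n-1}$ with $X_n$ by $\phi_n$. By the previous proof, the fiber $\{x_n=b\}$ is the reduced divisor $E_b+\sum_{e\in\pi_b}A_{b,e}(n)$, where $A_{b,e}(n)$ lies over the point labeled $e$. For $e\ne\pi_b(n)$, both $A_{b,e}(n)$ and $A_{b,e}(n+1)$ are the exceptional curve in $X_n$ over the point \eqref{eqn:mark}. The total transform of the diagonal in $X_n$ is
\begin{equation}\label{eqn:diag}
D+\sum_b\Bigl(E_b+\sum_{e\neq\pi_b(n)}A_{b,e}(n)\Bigr).
\end{equation}
The curve $\Gamma_0$ misses every $E_b$ and meets $D$ once, transversely, at $(c,c)$. By Proposition \ref{prop:iso} so does $\Gamma_n$. This proves the claims about $x_n=x_{n+1}$.

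Put $\nu_{b,e}(n)=\Gamma_n\cdot A_{b,e}(n)$. Then $\sum_e\nu_{b,e}(n)=d_n$, and in passing from $n$ to $n+1$ only the term with $e=\pi_b(n)$ can change. So $\nu_{b,e}(n)$ is the sum of $d_{j+1}-d_j$ over those $0\le j<n$ with $\pi_b(j)=e$. Intersecting $\Gamma_n$ with \eqref{eqn:diag} gives
$$
d_n+d_{n+1}=1+\sum_{j=0}^{n-1}g(n-j)(d_{j+1}-d_j).
$$
By \eqref{eqn:series}, this says that
$$
\sum_{n\ge0}d_nt^n=\frac{t\,[N]}{(1-t)\chi_g(t)} .
$$
The only pole inside the unit circle is the simple pole $1/\delta$, so $d_n\sim C\delta^n$.

The same computation, started one step later, shows that $x_n$ has degree $d_{n-1}$ on the line $\{x_1=c\}$. The class $H$ of $\{x_0=c\}+\{x_1=c\}$ is big and nef, and $H\cdot f^{j*}H=d_{jN-1}+2d_{jN}+d_{jN+1}$. Theorem \ref{thm:gromov} now gives the entropy.
\end{proof}

\section{Profiles from Salem numbers}\label{sec:salem}

Let $\lambda$ be a Salem number of degree $d$, with conjugates $\lambda^{\pm1}$ and $\alpha_j^{\pm1}$ for $1\le j<d/2$. The conjugates of $\lambda^k$ are the roots of the integer polynomial
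$$
S_k(t)=\bigl(t^2-(\lambda^k+\lambda^{-k})t+1\bigr)Q_k(t),\qquad Q_k(t)=\prod_j(t-\alpha_j^k)(t-\alpha_j^{-k}).
$$
Call a non-zero profile \emph{effective} if it is a combination of matrices $G_\pi$ with non-negative real coefficients. Such a profile has $g(1)>0$.

\begin{lem}\label{lem:circle}
If $g$ is effective, then all roots of $p_g$ lie on the unit circle.
\end{lem}

\begin{proof}
Write $g=\sum c_\pi G_\pi$. If $\omega^N=1$ and $\omega\ne1$, then
$$
N\omega\,p_g(\omega)=\sum_{n,n'}g(n-n')\omega^{n-n'}=-\sum_\pi c_\pi\sum_{e\in\pi}\Bigl|\sum_{n\in e}\omega^n\Bigr|^2\le0 .
$$
The inequality is strict if the partition into singletons has a positive coefficient, and by continuity of roots we may assume that it does. The function $\theta\mapsto e^{i(1-N/2)\theta}p_g(e^{i\theta})$ is real, and it then alternates in sign at the points $2\pi j/N$ with $0<j<N$. This accounts for all $N-2$ roots.
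\end{proof}

\begin{prop}\label{prop:salem}
Let $K$ be a palindromic product of cyclotomic polynomials with $\deg K=N-d$, and define integer profiles $g_k$ by $\chi_{g_k}=KS_k$. Let $g^*$ be an effective profile such that $K$ divides $p_{g^*}$. Then for any integer $k_0\geq1$,
$$
\lambda^{-k}g_k\longrightarrow g^*/g^*(1)
$$
along some sequence of multiples $k$ of $k_0$ tending to infinity.
\end{prop}

\begin{proof}
We recall Salem's argument \cite{sal} that the $\alpha_j$ are multiplicatively independent. Suppose $\prod\alpha_j^{n_j}=1$, and apply a Galois automorphism that sends $\alpha_i$ to $\lambda$. It sends the other $\alpha_j$ to the unit circle, so $n_i=0$.

The polynomial $Q^*=p_{g^*}/(g^*(1)K)$ is real, monic and palindromic of even degree $d-2$. By Lemma \ref{lem:circle} it has the form $\prod_j(t-\beta_j)(t-\beta_j^{-1})$ with $|\beta_j|=1$. Kronecker's theorem gives multiples $k\to\infty$ of $k_0$ along which $\alpha_j^k\to\beta_j$ for every $j$, so that $Q_k\to Q^*$. Since $p_{g_k}=\lambda^kKQ_k+O(1)$, the proposition follows.
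\end{proof}

If $g_k$ is a sum of matrices $G_\pi$ and $\lambda^k>2$, then we obtain switching data with $\delta=\lambda^k$. The resulting automorphisms have entropy $Nk\log\lambda$, wherever the points of $B$ are placed.

\section{Real maps with maximal entropy}\label{sec:max}

In this section $N\ge4$ is even, $B\subset\R$, and every block of every partition is an arc of consecutive residues. Such a partition visits its blocks in cyclic order, so at a switch it enters the block visited least recently. Lemma \ref{lem:weights}(1) gives the following sign rule:
\begin{equation}\label{eqn:sign}
\parbox{0.8\textwidth}{the right side of \eqref{eqn:mark} is positive for all $e\ne\pi_b(n)$ if $\pi_b$ switches at time $n$, and negative for all $e\neq\pi_b(n)$ if it does not.}
\end{equation}

We use the following families $\Pi_l$ of partitions.
\begin{itemize}
\item $\Pi_1$ consists of the partition into singletons.
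\item $\Pi_2$ consists of the two partitions into arcs of length two. One of them, $\pi^{ev}$, switches at the even times, and the other, $\pi^{odd}$, at the odd times.
\item For $3\le l\le N/2$, the family $\Pi_l$ consists of the $N$ partitions into one arc of length $l$ and $N-l$ singletons.
\end{itemize}
The sums $\gamma_l=\sum_{\pi\in\Pi_l}G_\pi$ are profiles. For $0<i\le N/2$,
$$
\gamma_1(i)=1,\qquad\gamma_2(i)=\min(i,2),\qquad\gamma_l(i)=N-l+\min(i,l)\quad(l\ge3).
$$
Hence $\gamma_1,\dots,\gamma_{N/2}$ form a $\Z$-basis of the integer profiles.

To each partition we attach one or two \emph{centers}. The centers of $\pi^{ev}$ are $\pm1$, and those of $\pi^{odd}$ are $\pm9$. Each remaining partition gets its own center in $(2,4)$. We choose one further center $c\in(2,4)$, and we use it to define $\Gamma_0$. Fix $0<r<1/4$ so that the closed intervals of radius $r$ about the centers are disjoint. These choices depend only on $N$.

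\begin{thm}\label{thm:max}
There is an $\epsilon>0$, depending only on $N$, with the following property. Consider switching data in which each partition in $\Pi_l$ occurs $c_l$ times and no other partitions occur. Suppose that
\begin{itemize}
\item $\delta\ge1/\epsilon$ and $\sum_{l\ne2}c_l\le\epsilon c_2$;
\item every $b\in B$ is real and lies within $\epsilon$ of a center of $\pi_b$;
\item the points with partition $\pi^{ev}$ are divided as evenly as possible between its two centers, and likewise for $\pi^{odd}$.
\end{itemize}
Then $\htop(f_\R)=\htop(f)$.
\end{thm}

\subsection{Counting real solutions}
Define closed arcs in $\cp^1(\R)$ by
$$
\begin{array}{lll}
W_n=\{|x|\ge12\}, & J_n=\{|x|\le3/2\} & \text{for $n$ even},\\[2pt]
W_n=\{|x|\le3/4\}, & J_n=\{|x|\ge6\} & \text{for $n$ odd},
\end{array}
$$
where the unbounded sets include $\infty$. Let $\mathcal J_n$ consist of $J_n$ and the closed intervals of radius $r$ about the centers outside $J_n$. The arcs in $\mathcal J_n$ are disjoint from each other and from $W_n$, and their interiors cover $B\cup\{c\}$. The arc $W_{n+1}$ lies in the interior of $J_n$. Every endpoint of an arc in $\mathcal J_n$ is at distance at least $r$ from every center.

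\begin{lem}\label{lem:endpoint}
If $\epsilon$ is small enough, $n\ge1$, $s\in\cp^1(\R)$, and $\xi=x_n(s)$ is an endpoint of an arc in $\mathcal J_n$, then $x_{n+1}(s)\in W_{n+1}$.
\end{lem}

\begin{proof}
Take $\epsilon<r/4$, and evaluate all functions at $s$. We first show that $|x_n-x_{n-1}|\ge r/16$. Suppose not. We claim that
$$
0<|x_{j+1}-x_j|<2^{j+1-n}\,r/16\qquad(0\le j<n).
$$
This holds for $j=n-1$, since $x_{n-1}\ne x_n$ by Proposition \ref{prop:degree}. Assume that it holds from $n-1$ down to some $j\ge1$. Then $|x_j-\xi|<r/8$, so $x_j$ is at distance at least $r/2$ from $B$. Lemma \ref{lem:weights} gives $|P_j(x_j)|\le4\delta^j/r$, whereas $|y_j|>16\delta^j/r$. By \eqref{eqn:y}, $y_{j-1}$ is finite and $|y_{j-1}|\ge|y_j|/2$. Thus
$$
0<|x_j-x_{j-1}|\le(2/\delta)\,|x_{j+1}-x_j|,
$$
which proves the claim for $j-1$. The claim implies $|x_0-\xi|<r/8$. This is impossible, because $x_0=c$ is a center.

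It follows that $\delta^{-n}y_{n-1}=O(\epsilon)$, with implied constants depending only on $N$. By Lemma \ref{lem:weights}, the non-zero weights $a_n(b)$ are all $\delta^{n-1}(1+O(\epsilon))$, and their sum is $\delta^n(1+O(\epsilon))$. At most $N\epsilon c_2$ of them come from outside $J_n$. So the points near each of the two centers in $J_n$ have total weight $\delta^n(\frac12+O(\epsilon))$, and the rest have total weight $\delta^nO(\epsilon)$. If these two centers are $\pm\zeta$, then
$$
\delta^{-n}y_n=\frac{\xi}{\xi^2-\zeta^2}+O(\epsilon),\qquad x_{n+1}=\xi-\frac{\delta^n}{y_n}=\frac{\zeta^2}{\xi}+O(\epsilon).
$$
For $n$ even we have $\zeta=1$ and $|\xi|\ge3/2$, so $|\zeta^2/\xi|\le2/3<3/4$. For $n$ odd we have $\zeta=9$ and $0<|\xi|\le6$, so $|\zeta^2/\xi|\ge27/2>12$.
\end{proof}

\begin{lem}\label{lem:winding}
Let $J$ and $W$ be closed proper arcs in $\cp^1(\R)$, and let $\psi:J\to\cp^1(\R)$ be a smooth map sending the endpoints of $J$ into $W$. Suppose that $\psi$ has $\mu$ fixed points, and that $\psi'<1$ at all of them or $\psi'>1$ at all of them. Then every point outside $W$ has at least $\mu$ preimages if $W\cap J=\emptyset$, and at least $\mu-1$ preimages if $W$ lies in the interior of $J$.
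\end{lem}

\begin{proof}
Identify $\cp^1(\R)$ with $\R/\Z$. Lift $J$ to $[\alpha,\beta]$ and $\psi$ to a real function $\tilde\psi$. Lift $W$ to an interval $\tilde W$, lying in $(\beta,\alpha+1)$ in the first case and in $(\alpha,\beta)$ in the second. Say $\tilde\psi(\alpha)\in\tilde W+i$ and $\tilde\psi(\beta)\in\tilde W+j$. The function $\tilde\psi(x)-x$ crosses the integers $\mu$ times, always in the same direction. So $\mu=|j-i|$ in the first case and $\mu=|j-1-i|$ in the second. By the intermediate value theorem, each point outside $W$ has at least $|j-i|$ preimages.
\end{proof}

\begin{prop}\label{prop:allreal}
For every $n\ge1$ and every $z\in\cp^1(\R)\setminus W_n$, the equation $x_n(s)=z$ has $d_n$ distinct solutions in $\cp^1(\R)$.
\end{prop}

\begin{proof}
This is clear for $x_1(s)=s$. Assume it for $n$. Then for each $J\in\mathcal J_n$, the full complex preimage $x_n^{-1}(J)$ consists of $d_n$ disjoint real arcs, each mapped diffeomorphically onto $J$. On each of them, write $x_{n+1}=\psi(x_n)$. By Lemma \ref{lem:endpoint}, $\psi$ sends the endpoints of $J$ into $W_{n+1}$.

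By Proposition \ref{prop:degree}, every complex solution of $x_n=x_{n+1}$ lies on one of these arcs, and so it is a fixed point of the corresponding $\psi$. There is only one such fixed point over the interval about $c$, and it is simple. At a fixed point $b\in B$ we have
$$
\psi'(b)=1-\delta^n/q,
$$
where $q$ is the right side of \eqref{eqn:mark}. All points of $B\cap J$ carry the same partition. So by \eqref{eqn:sign}, $\psi'-1$ has the same non-zero sign at all fixed points of $\psi$. In particular all fixed points are simple, and there are $d_n+d_{n+1}$ of them altogether.

Now apply Lemma \ref{lem:winding} to every arc, with $W=W_{n+1}$. We lose one preimage on each of the $d_n$ arcs over $J_n$, and none on the others. Hence for real $z\notin W_{n+1}$, the equation $x_{n+1}(s)=z$ has at least $(d_n+d_{n+1})-d_n=d_{n+1}$ distinct real solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
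By Proposition \ref{prop:allreal}, the first projection of the curve $f^j(\Gamma_0(\R))$ covers $[-1,1]$ exactly $d_{jN}$ times. So the length of this curve is at least a constant times $\delta^{jN}$. Theorem \ref{thm:yomdin} and Proposition \ref{prop:degree} give $\htop(f_\R)\ge N\log\delta=\htop(f)$.
\end{proof}

\subsection{Proof of Theorem A}
Suppose first that $\lambda$ has degree $d\ge4$. Take $N=d$ and $K=1$, let $\epsilon$ be as in Theorem \ref{thm:max}, and put
$$
g^*=\gamma_2+\frac{\epsilon}{N}\sum_{l\ne2}\gamma_l .
$$
Expand $g_k=\sum c_l\gamma_l$ with $c_l\in\Z$. By Proposition \ref{prop:salem}, there is a $k$ for which $\lambda^k\ge1/\epsilon$, all $c_l$ are positive, and $\sum_{l\ne2}c_l\le\epsilon c_2$.

If $d=2$, take $N=4$, $c_1=0$ and $c_2=\lambda^k+\lambda^{-k}$ with $k$ large. The profile $g=c_2\gamma_2$ then has $\chi_g=(1+t)^2S_k$.

In both cases we get switching data with $\delta=\lambda^k$, and we may choose distinct real points $b$ as Theorem \ref{thm:max} requires. Then $\htop(f_\R)=\htop(f)=Nk\log\lambda$. The surface $X$ is a non-trivial blowup of $\cp^1\times\cp^1$ at real points, so it is also a blowup of $\cp^2$ at real points.\qed

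\section{Real maps with smaller entropy}\label{sec:nonmax}

For Theorem B we place $B$ off the real line. Each partition must then occur an even number of times, so we need the following.

\begin{thm}\label{thm:even}
For every Salem number $\lambda$, one can choose $N$ and $K$ as in Proposition \ref{prop:salem} so that $\frac12g_k$ is a sum of matrices $G_\pi$ for infinitely many $k$.
\end{thm}

\subsection{Even profiles}
For $g_k$ to take even values, we need $KS_k\equiv1+t^N$ modulo $2$. Since $\lambda$ is a unit, its companion matrix has some finite order $k_0$ modulo $2$, and $S_k\equiv(1+t)^d$ whenever $k_0$ divides $k$. This dictates our choices.

Let $N$ be the least power of two with $N\ge d$. If $N=d$, put $M=1$ and $K=1$. Otherwise let $M$ be the largest power of two with $M\le N-d$. Then $2\le M\le N/4$, and $0<N-d-M+1<M$ because $N-d$ is even. Put
$$
K=[M]\prod_j(1+t^{2^j}),
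$$
where $2^j$ runs over the terms in the binary expansion of $N-d-M+1$. In both cases $\deg K=N-d$ and
$$
[M]\ \text{divides}\ K,\qquad K\ \text{divides}\ [M]^2,\qquad K\equiv(1+t)^{N-d}\pmod 2 .
$$
So $\frac12g_k$ is an integer profile whenever $k_0$ divides $k$.

Call a function on $\Z/N$ \emph{balanced} if it has the same sum over every residue class modulo $M$. A profile $g$ is balanced exactly when $[M]$ divides $p_g$. As $[M]$ divides both $K$ and $[N]$, every $g_k$ is balanced. Call a partition balanced if the indicator functions of all its blocks are. The rows of $G_\pi$ are then balanced too.

\begin{lem}\label{lem:lattice}
Every balanced integer profile $g$ lies in the group $\mathcal L$ generated by the matrices $G_\pi$ with $\pi$ balanced.
\end{lem}

\begin{proof}
A \emph{transversal} is a subset of $\Z/N$ with one element in each class modulo $M$. We identify subsets with their indicator vectors and write $\xi\odot\xi'=\xi\otimes\xi'+\xi'\otimes\xi$. Disjoint transversals $T$ and $T'$ are blocks of some balanced partition $\pi$, and merging them decreases $G_\pi$ by $T\odot T'$. So $T\odot T'\in\mathcal L$.

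Divide all matrices into $M\times M$ submatrices according to residue classes. Each diagonal submatrix of $T\odot T'$ has the form $\{x\}\odot\{x'\}$, and the pair $x\ne x'$ can be chosen independently in each class. Each diagonal submatrix of $g$ is an integer combination of matrices of this form, and the sum of the coefficients is the same for all classes. By changing one class at a time in a fixed pair $T,T'$, we find an element of $\mathcal L$ with the same diagonal submatrices as $g$. Subtract it from $g$.

The remainder is symmetric, its rows are balanced, and its diagonal submatrices vanish. Hence all row and column sums of all its submatrices vanish. It is therefore an integer combination of matrices $(\{x\}-\{x'\})\odot(\{y\}-\{y'\})$, with $x,x'$ in one class and $y,y'$ in another. When $M\geq2$ each class has at least four elements. So such a matrix equals $(T_1-T_2)\odot(T_1'-T_2')$ for transversals with $T_i\cap T_j'=\emptyset$ for all $i,j$, and it lies in $\mathcal L$.
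\end{proof}

\begin{lem}\label{lem:cone}
There is a profile $g^*=\sum c^*_\pi G_\pi$, summed over all balanced partitions, such that every $c_\pi^*$ is positive and $[M]^2$ divides $p_{g^*}$.
\end{lem}

\begin{proof}
The sum $g^0$ of the $G_\pi$ over all balanced $\pi$ is a profile, by translation invariance. If $M=1$, take $g^*=g^0$. Assume now that $M\ge2$, and let $\zeta$ range over the roots of $[M]$.

For a balanced profile $g$, the rational function $\mathcal G(t)=tp_g(t)/(1-t^N)$ is finite at each $\zeta$. So $[M]^2$ divides $p_g$ exactly when
$$
\Phi_g(\zeta)=(\zeta-2+\zeta^{-1})\,\mathcal G(\zeta)
$$
vanishes for all $\zeta$. Since $\mathcal G$ is real and $\mathcal G(1/t)=-\mathcal G(t)$, the function $\Phi_g$ is purely imaginary and odd under $\zeta\mapsto\zeta^{-1}$. By Fourier inversion it lies in the real span $V$ of the functions $s_i(\zeta)=\zeta^i-\zeta^{-i}$, $i\in\Z/M$. It suffices to write every element of $V$ as $\Phi_g$ for a profile $g$ that is a non-negative combination of balanced $G_\pi$. For then we can cancel $\Phi_{g^0}$.

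Let $L=N/2$ and $0<i,j<M$, so that $i+j<L$. Take a sequence of signs with $\sigma(n+L)=-\sigma(n)$ that changes sign in $[0,L)$ exactly at the times $0$, $i$ and $i+j$. It defines a partition with two blocks, which is balanced because $M$ divides $L$. Let $g$ be the sum of the matrices of its $L$ translates. Put
$$
\eta(n)=\tfrac12(\sigma(n)-\sigma(n-1)),\qquad A(m)=\sum_{n=0}^{L-1}\eta(n)\eta(n+m).
$$
Then $g(m+1)-2g(m)+g(m-1)=2A(m)$, $A(m+L)=-A(m)$ and $g(1)=A(0)=3$. Therefore
\begin{align*}
(t-2+t^{-1})\,\mathcal G(t)&=-3+2\sum_{m\ge0}A(m)t^m\\
&=-3+2\,\frac{3-t^i-t^j+t^{i+j}+t^{L-i}+t^{L-j}-t^{L-i-j}}{1+t^L}.
\end{align*}
As $\zeta^L=1$, we get $\Phi_g=s_{i+j}-s_i-s_j$. Replacing $(i,j)$ by $(M-i,M-j)$ changes the sign of this function. Finally, these functions span $V$. Indeed, a linear form $\ell$ that kills them all gives a homomorphism $i\mapsto\ell(s_i)$ from $\Z/M$ to $\R$, and so $\ell=0$.
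\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Apply Proposition \ref{prop:salem} to the profile $g^*$ of Lemma \ref{lem:cone} and the integer $k_0$ above. Put $\Lambda_k=\lambda^k/(2g^*(1))$. Along the resulting sequence, the matrix
$$
\tfrac12g_k-\sum_\pi\lfloor\Lambda_kc_\pi^*\rfloor G_\pi
$$
has size $o(\Lambda_k)$, and by Lemma \ref{lem:lattice} it lies in $\mathcal L$. Expanding it in a fixed basis of $\mathcal L$, we write it as an integer combination of the balanced $G_\pi$ with coefficients $o(\Lambda_k)$. Since every $c^*_\pi$ is positive, the total coefficients of $\frac12g_k$ are positive integers for large $k$.
\end{proof}

\subsection{Dynamics on the real torus}
Fix a large $k$ as in Theorem \ref{thm:even}. Write $g=g_k=2\sum_{j=1}^mG_{\pi_j}$ and $\delta=\lambda^k$. Let $\mathbf H$ be the upper half plane, and let $Z\subset\mathbf H^m$ be the connected open set of points with distinct coordinates. For $z\in Z$, take $B=\{z_1,\bar z_1,\dots,z_m,\bar z_m\}$ and give the partition $\pi_j$ to both $z_j$ and $\bar z_j$. We obtain real automorphisms $f_z:X_z\to X_z$ with entropy $N\log\delta$.

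No real point is blown up, so $X_z(\R)=\cp^1(\R)\times\cp^1(\R)$. We use the coordinates $\theta=\arctan x_n\in\R/\pi\Z$ and $v=v_{n-1}\in\cp^1(\R)$ on the source of $\phi_n$. By \eqref{eqn:v},
\begin{equation}\label{eqn:torus}
\phi_n(\theta,v)=(\theta-\operatorname{arccot}v',\ v'),\qquad v'=\delta^{-1}v+R_n(\tan\theta).
\end{equation}
This formula defines a real analytic family of diffeomorphisms $f_{z,\R}$ of the torus for all $z\in\mathbf H^m$, whether or not the coordinates of $z$ are distinct.

\begin{lem}\label{lem:zero}
If $z$ is close enough to $z^0=(\sqrt{-1},\dots,\sqrt{-1})$, then $\htop(f_{z,\R})=0$.
\end{lem}

\begin{proof}
When $b^2=-1$ we have $(1+bx)/(x-b)=b$, so every $R_n$ vanishes at $z^0$. Thus $f_{z^0,\R}$ multiplies $v$ by $\delta^{-N}$ and rotates the circle $\{v=0\}$. Let $U\supset\{|v|\le2\tau\}$, with $\tau>0$, be the neighborhood given by Theorem \ref{thm:hps}. For $z$ near $z^0$ we have $|v\circ f_{z,\R}-\delta^{-N}v|\le\tau$ wherever $v$ is finite. So the orbit of any recurrent point with $v\ne\infty$ lies in $U$. All recurrent points therefore lie on two invariant circles, one in $U$ and the other at $v=\infty$. Circle homeomorphisms have zero entropy, and the variational principle completes the proof.
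\end{proof}

\begin{lem}\label{lem:large}
If $z_j=j+\tau\sqrt{-1}$ for $1\le j\le m$ and $\tau>0$ is small enough, then
$$
\htop(f_{z,\R})\ge N\log\bigl(\tfrac12g(1)-1\bigr).
$$
\end{lem}

\begin{proof}
At each time, exactly $\frac12g(1)$ of the $\pi_j$ switch. Consider a sequence $j_0,\dots,j_{L+1}$ such that $\pi_{j_n}$ switches at time $n$ and consecutive terms differ. Put $x_0=j_0$ and $x_{L+1}=j_{L+1}$. We solve \eqref{eqn:rec} for $1\le n\le L$ in the box $|x_n-j_n|\le\tau<1/4$.

On the faces $x_n=j_n\pm\tau$, the pair $z_{j_n},\bar z_{j_n}$ contributes $\pm a_n(z_{j_n})/\tau$ to the right side of the $n$th equation. The remaining terms of that equation have total size at most $8\delta^n$. By Lemma \ref{lem:weights}(2), the pair dominates once $\tau$ is small, independently of $n$ and $L$. So the difference between the two sides has opposite signs on these two faces. The Poincar\'e--Miranda theorem gives a solution in the box.

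There are at least $(\frac12g(1)-1)^L$ choices of $j_1,\dots,j_L$. Solutions for different choices have some coordinate $x_n$ in two different intervals $[j-\tau,j+\tau]$. For $0\le i<N$, the coordinate $x_{lN+i}$ is a continuous function of $f_{z,\R}^l(x_0,x_1)$ that does not depend on $l$. So the corresponding orbits separate by time $L/N$, at a scale independent of $L$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm:cont} and the last two lemmas, $\htop(f_{z,\R})$ vanishes on a non-empty open subset of $Z$ and takes every value between $0$ and $N\log(\frac12g_k(1)-1)$. Comparing the coefficients of $t$ in $\chi_{g_k}=KS_k$ gives $g_k(1)=\lambda^k+O(1)$. So for large $k$ the upper value exceeds $\rho Nk\log\lambda=\rho\,\htop(f_z)$.
\end{proof}

\begin{rem}
The simplest case of Lemma \ref{lem:zero} has $N=2$ and $\delta=2+\sqrt3$. Let $q$ be a real polynomial of degree six with distinct roots, three of them near $\sqrt{-1}$. The recurrence
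$$
\frac{\delta}{x_n-x_{n+1}}+\frac1{x_n-x_{n-1}}=\frac{\delta+1}{6}\cdot\frac{q'(x_n)}{q(x_n)}
$$
then gives an automorphism with positive complex entropy and zero real entropy.
\end{rem}

\section{Further remarks and questions}\label{sec:end}

Diller and Kim also asked \cite[Problem 3]{diki} whether real entropy can equal exactly one of its two homological bounds. The maps $f_{z,\R}$ are isotopic to $f_{z^0,\R}$, which preserves an essential circle. So they act on first homology with spectral radius one. Near $z^0$, the real entropy thus equals the lower bound and not the upper one. The opposite behavior was found in \cite{kikl}.

Theorem C describes the possible pairs of entropies only up to multiples, and our use of Kronecker's theorem gives no control of the multiple.

\begin{prob}
Is every positive entropy of a rational surface automorphism, without passing to a multiple, the entropy of a real automorphism with maximal real entropy?
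\end{prob}

The hypotheses of Theorem \ref{thm:max} leave the points of $B$ free to move in an open set. Its proof, however, follows only the images of a single curve.

\begin{prob}
Describe the set of all real configurations $B$, for fixed partitions, on which the real entropy is maximal. What bifurcations occur on its boundary?
\end{prob}

Finally, the genus of $X(\R)$ in our proof of Theorem A grows with the entropy.

\begin{prob}
Does Theorem A hold with $X(\R)$ a torus, as it is in Theorem B?
\end{prob}

\end{document}
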